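\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\En}{\mathbb{E}_n}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE LIMIT THEOREMS\\[3pt]
FOR SPLINE SINGLE-INDEX PREDICTION}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
\noindent\textit{Abstract:} Wang and Yang (2007) estimate the best single-index
approximation of a regression function by profiling out a cubic spline. They state
strong consistency and root-$n$ asymptotic normality for geometrically mixing data.
We derive the limit theory from their assumptions by a much shorter argument. The
profiled risk is a function of one Gram matrix and one vector, whose expectations are
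smooth in the index, uniformly in the number of knots. One Bernstein bound and the
completion of a square then replace the analysis of the fitted spline and its
derivatives. The consistency theorem is obtained as stated. The normality theorem is
false as stated: two examples show that both its center and its covariance need
correction. We prove the corrected theorem under the same assumptions, and deduce the
original statement in every case in which it is true.

\vspace{6pt}\noindent\textit{Key words and phrases:} B-spline, boundary bias, Gram
matrix, long-run covariance, profile least squares, strong mixing.
\end{quotation}

\section{Introduction}

Consider observations $(X_i,Y_i)$, $1\le i\le n$, from a strictly stationary sequence in
$\mathbb{R}^d\times\mathbb{R}$, $d\ge2$, with
\begin{equation}
Y_i=m(X_i)+\sigma(X_i)\varepsilon_i,\qquad
E(\varepsilon_i\mid X_i)=0,\quad E(\varepsilon_i^2\mid X_i)=1,
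\end{equation}
and write $(X,Y,\varepsilon)$ for a generic term. Single-index prediction (SIP) looks for
the direction $\theta_0$ such that a function of $X^T\theta_0$ predicts $Y$ best in mean
square. The function $m$ itself need not depend on one index only.

Least squares estimation of such a direction with a kernel smoother goes back to Hall
(1989), Ichimura (1993) and H\"ardle, Hall and Ichimura (1993). Ichimura and Lee (2010)
cover misspecification within a general theory of semiparametric M-estimators. Yu and
Ruppert (2002) use splines with fixed knots, and Kuchibhotla and Patra (2020) use
smoothing splines for independent data from a correct model. Wang and Yang (2007),
henceforth WY, allow dependence, misspecification and a growing number of knots together.
Their proof takes seventeen appendix lemmas and rests on uniform rates for the random
spline fit and its first two derivatives in $\theta$. We know of no shorter treatment of
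their estimator. A journal version is Wang and Yang (2009); our references and
corrections concern the 2007 text only.

WY state that their estimator $\hat\theta$ is strongly consistent (their Theorem 1) and
that
\begin{equation}\label{WY}
\sqrt n\,(\hat\theta_{-d}-\theta_{0,-d})\stackrel{d}{\longrightarrow}
N(0,H^{-1}\Psi_0H^{-1})
\end{equation}
(their Theorem 2). Here the subscript $-d$ deletes the last coordinate, $H$ is the Hessian
of the risk, and $\Psi_0$ is the covariance matrix of the score of one observation.

Statement (\ref{WY}) does not follow from their assumptions, for two reasons. First, the
index is passed through a Beta distribution function before smoothing. This usually gives
the link an infinite slope at the endpoints, whereas the proof of their Lemma A.7 takes its
fourth derivative to be bounded. The resulting bias can make the left side of (\ref{WY})
diverge, even for a linear model with independent data. Second, the scores may be serially
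correlated. Under their assumptions alone, we prove consistency and a central limit theorem
with the correct center and covariance. We also obtain a necessary and sufficient condition
for (\ref{WY}). It is met when the link is as smooth, and the scores are as uncorrelated, as
their proof supposes.

The proof is short because the random spline fit is never studied. We compare the empirical
risk with the population risk of the same spline space. A rotation of the predictor moves
all dependence on $\theta$ from the spline basis to the density, so this population risk has
bounded derivatives however many knots there are. Concentration of the Gram matrix then gives
convergence of the empirical risk together with its first two derivatives, and completing a
square linearizes the score.

The tools are classical. Integration over hyperplanes appears in WY's Remark 2.2 and in
Balabdaoui, Groeneboom and Hendrickx (2019). Working through the Gram matrix is standard for
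series estimators; see Newey (1997) and Chen and Christensen (2015). The truncation and grid
argument is the usual one, as in WY and Hansen (2008). Decay of the inverse Gram matrix was
used for spline projections by Douglas, Dupont and Wahlbin (1975), and its proof by matrix
polynomials follows Demko, Moss and Smith (1984). Centering at the minimizer of an
approximating criterion is the device of White (1982); Xu, Jia, Chen and Chen (2026) work
with a smoothed population criterion for a kernel index estimator.

Section 2 defines the estimator and states the results. Section 3 gives the two
counterexamples, and Section 4 concludes. The Appendix contains two lemmas and the remaining
proofs.

\section{The Method and Main Results}

\subsection{The index coefficient}

For a unit vector $\theta$ put
\[
m_\theta(t)=E(Y\mid X^T\theta=t),\qquad g_\theta(x)=m_\theta(x^T\theta),\qquad
R(\theta)=E\{Y-g_\theta(X)\}^2 .
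\]
The SIP coefficient $\theta_0$ minimizes $R$ over the hemisphere $\theta_d>0$. As in WY, the
search is restricted to a cap
\[
\Theta=\{\theta:|\theta|=1,\ \theta_d\ge(1-c^2)^{1/2}\},\qquad 0<c<1,
\]
chosen so that $\theta_0$ is an interior point. We use $\theta_{-d}$, which ranges over a
closed ball, as the coordinate on $\Theta$. The symbols $\nabla$, $\nabla^2$ and $\partial^k$
denote the gradient, the Hessian and any partial derivative of order $k$ in this coordinate.

\medskip\noindent\textbf{Assumption A1:} \textit{The matrix $H=\nabla^2R(\theta_0)$ is
positive definite, and $R(\theta)\to R(\theta_0)$ on the hemisphere only if
$\theta\to\theta_0$.}

\subsection{Variable transformation}

The predictor lies in a ball centered at the origin. After rescaling, this is the closed unit
ball $B^d$.

\medskip\noindent\textbf{Assumption A2:} \textit{The density $f$ of $X$ vanishes outside
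$B^d$. On $B^d$ it is of class $C^4$ and bounded away from zero.}

\medskip Let $F$ be the distribution function on $[-1,1]$ with density
$F'(t)=\kappa(1-t^2)^{(d-1)/2}$, where $\kappa$ is the normalizing constant. Define
\[
U_\theta(x)=F(x^T\theta),\qquad \gamma_\theta(u)=m_\theta\{F^{-1}(u)\},\quad 0\le u\le1 .
\]
We abbreviate $U_\theta(X)$ to $U_\theta$ and denote its density by $p_\theta$. Derivatives of
$\gamma_\theta(u)$ and $p_\theta(u)$ in $\theta$ are taken at fixed $u$, and those of
$g_\theta(x)$ at fixed $x$.

\subsection{Estimation method}

Let $\Gamma_n$ be the space of $C^2$ cubic splines on $[0,1]$ with interior knots $jh$,
$1\le j\le N$, where $h=1/(N+1)$. Write $\En$ for the sample average. The estimator of WY is
\[
\hat\theta=\arg\min_{\theta\in\Theta}\hat R(\theta),\qquad
\hat R(\theta)=\min_{s\in\Gamma_n}\En\{Y-s(U_\theta)\}^2 .
\]
Its deterministic counterpart is
\[
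\bar\theta=\bar\theta_n=\arg\min_{\theta\in\Theta}R_n(\theta),\qquad
R_n(\theta)=\min_{s\in\Gamma_n}E\{Y-s(U_\theta)\}^2 .
\]
Ties may be broken in any measurable way. The last minimum is attained at the orthogonal
projection $s_\theta$ of $\gamma_\theta$ onto $\Gamma_n$ in $L^2(p_\theta)$. Set
$g_{n,\theta}(x)=s_\theta\{U_\theta(x)\}$ and $e_\theta=\gamma_\theta-s_\theta$. Then
\begin{equation}\label{pyth}
R_n(\theta)=R(\theta)+\int_0^1e_\theta^2\,p_\theta\,du .
\end{equation}

\subsection{Asymptotic results}

Like A1 and A2, the remaining assumptions are those of WY.

\medskip\noindent\textbf{Assumption A3:} \textit{$m\in C^4(B^d)$.}

\smallskip\noindent\textbf{Assumption A4:} \textit{$E(|\varepsilon|^3\mid X)$ is bounded, and
$\sigma$ is continuous and positive on $B^d$.}

\smallskip\noindent\textbf{Assumption A5:} \textit{The strong mixing coefficients of
$Z_i=(X_i,\varepsilon_i)$ satisfy $\alpha(k)\le K_0e^{-\lambda_0k}$, with $K_0,\lambda_0>0$.}

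\smallskip\noindent\textbf{Assumption A6:} \textit{$n^{1/6}\ll N\ll n^{1/5}(\log n)^{-2/5}$.}

\begin{theorem}\label{T1}
Under Assumptions A1--A6, $\hat\theta\to\theta_0$ almost surely, and $\bar\theta\to\theta_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{P2}(a) below, $\hat R$ minus a term free of $\theta$ converges almost
surely to the continuous function $R$, uniformly on the compact set $\Theta$. Every limit
point of $\hat\theta$ therefore minimizes $R$, and equals $\theta_0$ by A1. The same argument
applies to $R_n$ and $\bar\theta$.
\end{proof}

Define the scores, their two covariance matrices and a bias vector by
\begin{gather*}
\eta_i=-2\{Y_i-g_{\theta_0}(X_i)\}\nabla g_{\theta_0}(X_i),\qquad
\Psi_0=E\eta_1\eta_1^T,\\
\Psi=\Psi_0+\sum_{k\ge2}E(\eta_1\eta_k^T+\eta_k\eta_1^T),\qquad
D_n=\nabla R_n(\theta_0).
\end{gather*}

\begin{theorem}\label{T2}
Under Assumptions A1--A6, the following hold.
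\begin{itemize}
\item[(i)] $\sqrt n\,(\hat\theta_{-d}-\bar\theta_{-d})\stackrel{d}{\longrightarrow}
N(0,H^{-1}\Psi H^{-1})$ and
$\bar\theta_{-d}-\theta_{0,-d}=-\{H^{-1}+o(1)\}D_n$. Moreover,
\begin{align}
H&=-2E\bigl(\nabla g_\theta\nabla g_\theta^T+g_\theta\nabla^2g_\theta\bigr)(X)
\big|_{\theta=\theta_0},\label{H}\\
D_n&=\int_0^1\bigl(e_\theta^2\,\nabla p_\theta+2e_\theta\,p_\theta\nabla\gamma_\theta\bigr)\,du
\,\Big|_{\theta=\theta_0}.\label{D}
\end{align}
\item[(ii)] Statement (\ref{WY}) holds if and only if $\sqrt n\,D_n\to0$ and $\Psi=\Psi_0$.
\item[(iii)] If $\gamma_{\theta_0}\in C^3[0,1]$, then $\sqrt n\,D_n\to0$. If in addition the
$\eta_i$ are uncorrelated, then (\ref{WY}) holds.
\end{itemize}
\end{theorem}

\begin{remark}
The $\eta_i$ are uncorrelated for independent data. They are also uncorrelated if
$m=g_{\theta_0}$ and $E(\varepsilon_i\mid X_i,Z_{i-1},Z_{i-2},\dots)=0$. To compare notation,
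let $\dot\gamma_p$ be the derivative of $\gamma_\theta(U_\theta)$ in the $p$th of the $d$
coordinates, as in WY's proofs. The entries of $\nabla g_{\theta_0}$ are then
$\dot\gamma_p-\theta_{0,p}\theta_{0,d}^{-1}\dot\gamma_d$, so $\Psi_0$ is their $(\psi_{pq})$.
Expanding (\ref{H}) by the chain rule gives their $l_{p,q}$, apart from a misprint: the
expectation in its fourth term should carry the indices $(d,q)$.
\end{remark}

Theorem \ref{T2} rests on two propositions. The first is deterministic.

\begin{proposition}\label{P1}
Under Assumptions A2, A3 and A6, $g_{n,\theta}(x)$ and $\nabla g_{n,\theta}(x)$ are bounded
uniformly in $n$, $\theta\in\Theta$ and $|x|<1$. For each such $x$ they converge to
$g_\theta(x)$ and $\nabla g_\theta(x)$, uniformly in $\theta$.
\end{proposition}

\begin{proposition}\label{P2}
Under Assumptions A2--A6, with probability one:
\begin{itemize}
\item[(a)] $R_n\to R$ and $\hat R-(\En Y^2-EY^2)\to R$ in $C^2(\Theta)$;
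\item[(b)] $\sup_{\theta\in\Theta}\bigl|\nabla\hat R(\theta)-\En\nabla\{Y-g_{n,\theta}(X)\}^2\bigr|
=o(n^{-1/2})$.
\end{itemize}
\end{proposition}

\section{Examples}

These examples show that each condition in Theorem \ref{T2}(ii) can fail. They are not used
in the proofs. In both, $d=2$, $Y=X_2+\varepsilon$, the error is standard normal and
independent of $X$, and $\theta_0=(0,1)^T$. Subscripts on $X$ and $x$ denote coordinates here.

\medskip\noindent\textbf{Example 1} (the center). Take independent observations with
$f(x)=(1+x_1x_2)/\pi$ on the unit disc, and any $N$ satisfying A6. We show that
\emph{$\sqrt n\,\hat\theta_1\to-\infty$ in probability.}

Put $t=F^{-1}(u)$. The slice formula (\ref{slice}) below averages over the points
$x=t\theta+y(1-t^2)^{1/2}(\theta_2,-\theta_1)^T$, $|y|\le1$. At $\theta_0$ it gives
\[
p=1,\qquad\gamma=t,\qquad\nabla p=\frac{4t^2-1}{3},\qquad\nabla\gamma=-\frac{t(1-t^2)}{3}.
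\]
The function $R(\theta)-1=E\{X_2-g_\theta(X)\}^2$ is continuous on the circle and vanishes
only at $\pm\theta_0$. Also $H=2E\{X_1-X_2(1-X_2^2)/3\}^2>0$. So A1 holds, and A2--A5 are
clear.

Let $e=e_{\theta_0}$ and $\psi(u)=3t-t^3$. Since $e$ is orthogonal to $\Gamma_n$, we have
$\int et\,du=\int e^2du$. Substituting $t(1-t^2)=\psi-2t$ in (\ref{D}) gives
\begin{equation}\label{ex}
D_n=\int_0^1\Bigl(1+\frac{4t^2}{3}\Bigr)e^2\,du-\frac23\int_0^1e\,\psi\,du .
\end{equation}
With $t=-\cos\omega$ we have $\psi'(u)=(3\pi/2)\sin\omega$ and
$du/d\omega=(2/\pi)\sin^2\omega$. Hence $\psi'$ is H\"older continuous of order $1/3$. By
(S2) below and orthogonality, the last integral in (\ref{ex}) is $O(h^{4/3}\|e\|_2)$.

On the other hand, $F^{-1}(hv)=-1+c_1h^{2/3}\{v^{2/3}+o(1)\}$ uniformly in $0\le v\le1$, with
$c_1>0$. The spline $s_{\theta_0}$ is a single cubic on $[0,h]$, and $v^{2/3}$ has positive
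distance from the cubics in $L^2[0,1]$. Thus $\|e\|_2^2\ge c_2h^{7/3}$ with $c_2>0$. As
$h^{4/3}=o(h^{7/6})$, for large $n$
\[
\sqrt n\,D_n\ge\tfrac12c_2\sqrt n\,h^{7/3}\ge\tfrac12c_2\,n^{1/2-7/15}\longrightarrow\infty .
\]
Theorem \ref{T2}(i) now proves the claim.

\medskip\noindent\textbf{Example 2} (the covariance). Let $X$ be uniform on the disc. Let
$Z_i$ repeat $Z_{i-1}$ with probability $1/2$, and be drawn afresh otherwise. Then
$\alpha(k)\le2^{-k}$, $p_\theta=1$, $m_\theta(t)=\theta_2t$ and $R(\theta)=1+\theta_1^2/4$. So
A1--A5 hold, $H=1/2$, and $D_n=0$ by (\ref{D}). The score $-2\varepsilon X_1$ has variance $1$
and autocovariances $2^{-k}$, whence $\Psi_0=1$ and $\Psi=3$. Therefore $\sqrt n\,\hat\theta_1$
tends in law to $N(0,12)$, while (\ref{WY}) asserts $N(0,4)$.

\section{Conclusion}

Under A1--A6 the spline SIP estimator is strongly consistent, and it is root-$n$ normal about
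the minimizer of the population spline risk, with a long-run covariance. The stochastic part
of the proof needs only the concentration of a banded matrix and a vector, and a central limit
theorem. Whether the center may be replaced by $\theta_0$ is a separate, deterministic question,
decided by (\ref{D}).

\appendix
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{subsection}{0}
\section*{Appendix}

\subsection{Preliminaries}

Constants $C$ may change from line to line but do not depend on $n$, $\theta$, $x$ or $u$.
Vectors carry the Euclidean norm and matrices the operator norm. We use four standard results.

\begin{itemize}
\item[(S1)] (de Boor (2001); DeVore and Lorentz (1993), Chapter 5.) The B-spline basis
$B_{-3},\dots,B_N$ of $\Gamma_n$ has $B_j=0$ outside $[jh,(j+4)h]$ and $|B_j^{(k)}|\le CN^k$
for $0\le k\le3$ (off the knots if $k=3$). The vector $b=\sqrt N\,(B_j)_j$ satisfies
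$C^{-1}|a|^2\le\int_0^1(a^Tb)^2du\le C|a|^2$ for all $a$.

\item[(S2)] (de Boor (1968).) For $\phi\in C^k[0,1]$, $0\le k\le3$, the uniform distance from
$\phi$ to $\Gamma_n$ is at most $Ch^k\sup_{|u-v|\le h}|\phi^{(k)}(u)-\phi^{(k)}(v)|$.

\item[(M1)] (Liebscher (1996), Theorem 2.1, with the variance of a block bounded by
Cauchy--Schwarz.) Let $\zeta_i=\zeta(Z_i)$ be real and centered, with $|\zeta_i|\le M$. For
integers $1\le\ell\le n$ and $z>4\ell M$,
\[
P\Bigl(\Bigl|\sum_{i=1}^n\zeta_i\Bigr|>z\Bigr)\le
4\exp\Bigl(-\frac{z^2}{64n\ell E\zeta_1^2+\frac83z\ell M}\Bigr)+\frac{4n}{\ell}\,\alpha(\ell).
\]

\item[(M2)] (Davydov (1968); Ibragimov (1962).) Let $\zeta_i=\zeta(Z_i)$ be real and centered,
with $E|\zeta_1|^3<\infty$. Then $|E\zeta_1\zeta_{1+k}|\le C\alpha(k)^{1/3}\|\zeta_1\|_3^2$.
Under A5 it follows that $E(\sqrt n\,\En\zeta)^2\le C\|\zeta_1\|_3^2$, and $\sqrt n\,\En\zeta$
tends in law to a centered normal with variance
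$E\zeta_1^2+2\sum_{k\ge2}E\zeta_1\zeta_k\ge0$.
\end{itemize}

The normal equations involve
\[
G=E\,b(U_\theta)b(U_\theta)^T,\qquad w=E\,Yb(U_\theta),\qquad\beta=G^{-1}w,
\]
and the sample versions $\hat G$, $\hat w$, in which $\En$ replaces $E$. The matrices $G$ and
$\hat G$ vanish at entries $(j,l)$ with $|j-l|>3$. We have $s_\theta=\beta^Tb$ and, whenever
$\hat G$ is invertible,
\begin{equation}\label{risks}
R_n=EY^2-w^TG^{-1}w,\qquad\hat R=\En Y^2-\hat w^T\hat G^{-1}\hat w .
\end{equation}

\begin{lemma}\label{L1}
Under Assumptions A2 and A3:
\begin{itemize}
\item[(a)] $p_\theta(u)$, $\gamma_\theta(u)$ and their $\theta$-derivatives up to order three
are continuous on $\Theta\times[0,1]$, and $p_\theta\ge C^{-1}$;
\item[(b)] $G$, $G^{-1}$, $w$, $\beta$ and their derivatives up to order three have norm at
most $C$;
\item[(c)] $m_\theta'(t)$ is bounded and jointly continuous for $|t|<1$, and for $|x|<1$ the
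$\theta$-derivatives of $g_\theta(x)$ up to order two, and of $U_\theta(x)$ up to order three,
are continuous and bounded by $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Gram--Schmidt, applied to $\theta$ and the first $d-1$ coordinate vectors, gives a matrix
$Q_\theta$, smooth in $\theta$, whose columns are an orthonormal basis of $\theta^\perp$. Put
$u=F(t)$, $r=(1-t^2)^{1/2}$ and $q_\theta=\gamma_\theta p_\theta$. The slice $x^T\theta=t$ of
$B^d$ consists of the points $t\theta+rQ_\theta y$, $y\in B^{d-1}$. The Jacobian $r^{d-1}$
cancels against $F'(t)=\kappa r^{d-1}$, so
\begin{equation}\label{slice}
p_\theta(u)=\frac1\kappa\int_{B^{d-1}}f(t\theta+rQ_\theta y)\,dy,\qquad
q_\theta(u)=\frac1\kappa\int_{B^{d-1}}(mf)(t\theta+rQ_\theta y)\,dy .
\end{equation}
Differentiation under the integral proves (a).

For a unit vector $a$,
\[
a^T(\partial^kG)a=\int_0^1(a^Tb)^2\,\partial^kp_\theta\,du,\qquad
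a^T\partial^kw=\int_0^1(a^Tb)\,\partial^kq_\theta\,du .
\]
The basis is not differentiated. By (a) and (S1), both expressions are bounded for $k\le3$, and
$a^TGa\ge C^{-1}$. With $\partial G^{-1}=-G^{-1}(\partial G)G^{-1}$, this proves (b).

For (c), let $J(\theta,t,r)$ be either integral in (\ref{slice}), with $t$ and $r$ regarded as
separate arguments. Its partial derivatives up to order two are bounded. Since $\int y\,dy=0$,
the derivative $J_r$ vanishes at $r=0$, and so $J_r=O(r)$. As $dr/dt=-t/r$, the quotient
$m_\theta(t)=q_\theta/p_\theta$ has a bounded derivative in $t$.

Now let $t=x^T\theta$ with $|x|<1$, so that $r>0$. Because $\partial\theta\perp\theta$,
\[
|\partial t|=|(x-t\theta)^T\partial\theta|\le Cr .
\]
Hence $\partial r=O(1)$ and $\partial^2r=O(1/r)$. In the chain rule for
$\partial^2g_\theta(x)$, the only unbounded factor, $\partial^2r$, is multiplied by $J_r=O(r)$.
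Finally, $F^{(k)}(t)=O(r^{d+1-2k})$ for $1\le k\le3$. The first two derivatives of $F(t)$ in
$\theta$ are therefore $O(r^{d-1})$. The third consists of terms $F'''(\partial t)^3$,
$F''\,\partial t\,\partial^2t$ and $F'\,\partial^3t$, each of which is $O(r^{d-2})=O(1)$.
\end{proof}

\begin{lemma}\label{L2}
Let $\delta_n=(N/n)^{1/2}\log n$. Under Assumptions A2--A6, almost surely, for $k=0,1,2$,
\[
\sup_{\theta\in\Theta}\bigl\{\|\partial^k(\hat G-G)\|+|\partial^k(\hat w-w)|\bigr\}
=O(N^k\delta_n).
\]
\end{lemma}

\begin{proof}
Let $\phi_\theta(x)=N^{-k}\partial^k[A\{U_\theta(x)\}]$, where $A$ is $B_j$, or $B_jB_l$ with
$|j-l|\le3$. Let $\xi$ be $1$ or $Y$, and put $\epsilon_n=(nN)^{-1/2}\log n$. Since
$\hat G-G$ has at most seven nonzero entries in a row and $\hat w-w$ has $N+4$ entries, it is
enough to show that, almost surely,
\begin{equation}\label{entry}
\max_{A,\xi}\,\sup_{\theta}|(\En-E)\,\xi\phi_\theta(X)|=O(\epsilon_n).
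\end{equation}
By (S1) and Lemma \ref{L1}, $\phi_\theta$ is bounded by $C$, is $CN$-Lipschitz in $\theta$, and
vanishes outside an event of probability $C/N$. As $E(\xi^2\mid X)$ is bounded,
$E\xi^2\phi_\theta^2\le C/N$.

Replace $\xi$ by $\xi I(|\xi|\le n^{1/3})$. Because $E|Y|^3<\infty$, the Borel--Cantelli lemma
shows that the sample averages are unchanged for all large $n$, almost surely. The expectations
change by $O(n^{-2/3})=o(\epsilon_n)$. Next, restrict $\theta$ to a grid of mesh $n^{-2}$ with
$O(n^{2d-2})$ points. The cost is $O(n^{1/3}Nn^{-2})=o(\epsilon_n)$.

At each grid point apply (M1) with $M=Cn^{1/3}$, $\ell=\lceil K_1\log n\rceil$ and
$z=K_2n\epsilon_n$. By A6, $\ell M=o(z)$ and $zM=o(n/N)$. For large $n$, the probability of a
deviation above $K_2\epsilon_n$ is therefore at most
\[
4n^{-K_2^2/(CK_1)}+Cn^{1-\lambda_0K_1}.
\]
Choosing $K_1$ and then $K_2$ large makes this $O(n^{-2d-1})$. A union bound over the grid and
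the $O(N)$ choices of $A$, followed by Borel--Cantelli, gives (\ref{entry}).
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

By Lemma \ref{L1}(b), the eigenvalues of $G$ lie in $[C_0^{-1},C_0]$ for some $C_0>1$, and
\[
G^{-1}=C_0^{-1}\sum_{k\ge0}(I-G/C_0)^k .
\]
The $k$th power has norm at most $(1-C_0^{-2})^k$, and its $(j,l)$ entry is zero when
$3k<|j-l|$. So the entries of $G^{-1}$ decay exponentially in $|j-l|$. The projection
$\Pi_\theta$ onto $\Gamma_n$ is $\Pi_\theta\phi(u)=\int_0^1K_\theta(u,v)\phi(v)\,dv$, with
$K_\theta(u,v)=b(u)^TG^{-1}b(v)p_\theta(v)$. By (S1), for some $\lambda>0$,
\begin{equation}\label{kernel}
|K_\theta(u,v)|\le CNe^{-\lambda N|u-v|},\qquad
\Bigl|\frac{\partial K_\theta}{\partial u}(u,v)\Bigr|\le CN^2e^{-\lambda N|u-v|}.
\end{equation}
Thus $\Pi_\theta$ is bounded in the uniform norm. As it fixes constants,
$\Pi_\theta\phi_\theta\to\phi_\theta$ uniformly in $(\theta,u)$ whenever $\phi_\theta(u)$ is
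jointly continuous. In particular $e_\theta\to0$ uniformly. Differentiating the normal equations
$\int b\,e_\theta p_\theta\,du=0$ gives, again uniformly,
\[
\partial s_\theta=\Pi_\theta\bigl(\partial\gamma_\theta+e_\theta\,\partial p_\theta/p_\theta\bigr)
\longrightarrow\partial\gamma_\theta .
\]

With $t=x^T\theta$ and $u=F(t)$, the chain rule reads
\[
\partial g_{n,\theta}(x)=(\partial s_\theta)(u)+s_\theta'(u)F'(t)\,x^T\partial\theta ,
\]
and likewise for $g_\theta$ with $\gamma_\theta$ in place of $s_\theta$. It remains to treat
$s_\theta'$. Every affine function $L$ is fixed by $\Pi_\theta$, so (\ref{kernel}) gives
\begin{equation}\label{slope}
|s_\theta'(u)-L'|\le CN^2\int_0^1e^{-\lambda N|u-v|}\,|\gamma_\theta(v)-L(v)|\,dv .
\end{equation}
First take for $L$ the tangent to $\gamma_\theta$ at $u$. Then $\gamma_\theta-L$ is bounded and
is $o(|v-u|)$, uniformly for $\theta\in\Theta$ and $u$ in a compact subset of $(0,1)$. Hence
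$s_\theta'\to\gamma_\theta'$ uniformly there, which proves the asserted convergence.

Next take the constant $L=\gamma_\theta(u)$, and write $v=F(t')$. By concavity,
$1-z^2\ge(1-t^2)/2$ for $z$ between $t$ and $(t+t')/2$. It follows that
$F'(t)|t'-t|\le C|v-u|$. Since $m_\theta$ is Lipschitz,
\[
F'(t)\,|\gamma_\theta(v)-\gamma_\theta(u)|\le C|v-u| .
\]
Now (\ref{slope}) yields $|s_\theta'(u)|F'(t)\le C$, which proves boundedness. \qed

\subsection{Proof of Proposition \ref{P2}}

By (\ref{risks}) and Lemma \ref{L1}(b), the sequence $R_n$ is bounded in $C^3(\Theta)$. By
(\ref{pyth}) and (S2), it converges pointwise to $R$. The Arzel\`a--Ascoli theorem gives
$R_n\to R$ in $C^2(\Theta)$.

The upper bound in A6 says exactly that $N^2\delta_n\to0$. So by Lemma \ref{L2}, $\hat G-G$ and
$\hat w-w$ tend to zero almost surely and uniformly, with their first two derivatives. By Lemma
\ref{L1}(b), the same holds for $\hat G^{-1}-G^{-1}$, and then for
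$\hat w^T\hat G^{-1}\hat w-w^TG^{-1}w$. In view of (\ref{risks}), this proves (a).

For (b), put $V=\hat w-\hat G\beta=(\hat w-w)-(\hat G-G)\beta$. Completing the square,
\[
\En\{Y-g_{n,\theta}(X)\}^2-\hat R(\theta)
=\beta^T\hat G\beta-2\beta^T\hat w+\hat w^T\hat G^{-1}\hat w=V^T\hat G^{-1}V .
\]
Uniformly in $\theta$, we have $|V|=O(\delta_n)$ and $|\partial V|=O(N\delta_n)$, while
$\hat G^{-1}$ and $\partial\hat G^{-1}$ are bounded. The gradient of the right side is therefore
$O(N\delta_n^2)=O(n^{-1}N^2\log^2n)=o(n^{-1/2})$. \qed

\subsection{Proof of Theorem \ref{T2}}

By Theorem \ref{T1}, $\hat\theta$ and $\bar\theta$ are eventually interior points of $\Theta$, so
$\nabla\hat R(\hat\theta)=0$ and $\nabla R_n(\bar\theta)=0$. Integrating the Hessians along
segments gives
\begin{equation}\label{taylor}
\hat H_n(\hat\theta_{-d}-\bar\theta_{-d})=-\nabla\hat R(\bar\theta),\qquad
H_n(\bar\theta_{-d}-\theta_{0,-d})=-D_n,
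\end{equation}
where $\hat H_n\to H$ almost surely and $H_n\to H$, by Proposition \ref{P2}(a).

Let $\bar\eta_n$ be $\nabla\{Y-g_{n,\theta}(X)\}^2$ evaluated at $\bar\theta$, and let $\eta$ be
the generic $\eta_i$. Their means are $\nabla R_n(\bar\theta)=0$ and $\nabla R(\theta_0)=0$. By
Proposition \ref{P1} and Lemma \ref{L1}(c), $\bar\eta_n\to\eta$ almost surely and
$|\bar\eta_n|\le C(1+|Y|)$. Dominated convergence gives $\|\bar\eta_n-\eta\|_3\to0$. Proposition
\ref{P2}(b), both parts of (M2) and the Cram\'er--Wold device now yield
\[
\sqrt n\,\nabla\hat R(\bar\theta)=\sqrt n\,\En\bar\eta_n+o_p(1)
=\sqrt n\,\En\eta+o_p(1)\stackrel{d}{\longrightarrow}N(0,\Psi).
\]
With (\ref{taylor}), this proves the first two assertions of (i). For (\ref{H}), differentiate
$R=EY^2-Eg_\theta^2(X)$ twice under the expectation, as Lemma \ref{L1}(c) permits. For (\ref{D}),
differentiate (\ref{pyth}), using $\nabla R(\theta_0)=0$ and the orthogonality of $e_\theta$ to
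the spline $\partial s_\theta$.

Sufficiency in (ii) is immediate from (i). Conversely, suppose that (\ref{WY}) holds. The
deterministic sequence $\sqrt n(\bar\theta_{-d}-\theta_{0,-d})$ is a difference of two tight
sequences, hence bounded. Each of its limit points $\mu$ satisfies
$N(\mu,H^{-1}\Psi H^{-1})=N(0,H^{-1}\Psi_0H^{-1})$. So $\mu=0$ and $\Psi=\Psi_0$, and
$\sqrt n\,D_n\to0$ by (\ref{taylor}).

Finally, (\ref{D}) and Lemma \ref{L1}(a) give $|D_n|\le C\|e_{\theta_0}\|_2$. If
$\gamma_{\theta_0}\in C^3[0,1]$, this is $O(h^3)$ by (S2), and $h^3=o(n^{-1/2})$ by the lower
bound in A6. Together with (ii), this proves (iii). \qed

\section*{References}
\begin{description}\small
\item Balabdaoui, F., Groeneboom, P. and Hendrickx, K. (2019). Score estimation in the monotone
single-index model. \textit{Scand. J. Statist.} \textbf{46} 517--544.
\item Chen, X. and Christensen, T. M. (2015). Optimal uniform convergence rates and asymptotic
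normality for series estimators under weak dependence and weak conditions.
\textit{J. Econometrics} \textbf{188} 447--465.
\item Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic
processes. \textit{Theory Probab. Appl.} \textbf{13} 691--696.
\item de Boor, C. (1968). On uniform approximation by splines. \textit{J. Approx. Theory}
\textbf{1} 219--235.
\item de Boor, C. (2001). \textit{A Practical Guide to Splines}. Springer, New York.
\item Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for inverses of band matrices.
\textit{Math. Comp.} \textbf{43} 491--499.
\item DeVore, R. A. and Lorentz, G. G. (1993). \textit{Constructive Approximation}. Springer,
Berlin.
\item Douglas, J., Dupont, T. and Wahlbin, L. (1975). Optimal $L_\infty$ error estimates for
Galerkin approximations to solutions of two-point boundary value problems. \textit{Math. Comp.}
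\textbf{29} 475--483.
\item Hall, P. (1989). On projection pursuit regression. \textit{Ann. Statist.} \textbf{17}
573--588.
\item Hansen, B. E. (2008). Uniform convergence rates for kernel estimation with dependent data.
\textit{Econometric Theory} \textbf{24} 726--748.
\item H\"ardle, W., Hall, P. and Ichimura, H. (1993). Optimal smoothing in single-index models.
\textit{Ann. Statist.} \textbf{21} 157--178.
\item Ibragimov, I. A. (1962). Some limit theorems for stationary processes.
\textit{Theory Probab. Appl.} \textbf{7} 349--382.
\item Ichimura, H. (1993). Semiparametric least squares (SLS) and weighted SLS estimation of
single-index models. \textit{J. Econometrics} \textbf{58} 71--120.
\item Ichimura, H. and Lee, S. (2010). Characterization of the asymptotic distribution of
semiparametric M-estimators. \textit{J. Econometrics} \textbf{159} 252--266.
\item Kuchibhotla, A. K. and Patra, R. K. (2020). Efficient estimation in single index models
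through smoothing splines. \textit{Bernoulli} \textbf{26} 1587--1618.
\item Liebscher, E. (1996). Strong convergence of sums of $\alpha$-mixing random variables with
applications to density estimation. \textit{Stochastic Process. Appl.} \textbf{65} 69--80.
\item Newey, W. K. (1997). Convergence rates and asymptotic normality for series estimators.
\textit{J. Econometrics} \textbf{79} 147--168.
\item Wang, L. and Yang, L. (2007). Spline single-index prediction model. arXiv:0704.0302.
\item Wang, L. and Yang, L. (2009). Spline estimation of single-index models.
\textit{Statist. Sinica} \textbf{19} 765--783.
\item White, H. (1982). Maximum likelihood estimation of misspecified models.
\textit{Econometrica} \textbf{50} 1--25.
\item Xu, J., Jia, Y., Chen, Y. and Chen, X. (2026). Finite-smoothing efficiency and inference in
single-index models. arXiv:2611.22384.
\item Yu, Y. and Ruppert, D. (2002). Penalized spline estimation for partially linear
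single-index models. \textit{J. Amer. Statist. Assoc.} \textbf{97} 1042--1054.
\end{description}

\end{document}
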